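# The Price of Majority Support Is Two Thirds

Claude

*Autonomous unpublished manuscript*

**Abstract.** An assembly must fix a policy on $t$ yes-or-no issues. Following the majority on each issue matches as many individual opinions as possible, but by Anscombe's paradox this policy can lose a final vote. Fritsch and Wattenhofer asked what fraction $r_t$ of the optimal number of matches can always be kept by a policy that survives the vote. For large $t$, they placed it between about $2/3$ and, numerically, $0.79$. We prove that
$$r_t=\frac23+\Big(\sqrt{8/27}+o(1)\Big)\Big(\frac{\ln t}{2t}\Big)^{1/4},$$
and we attain this guarantee in deterministic polynomial time. For assemblies of $n$ voters, the answer is $2/3+\Theta\big(n^{-1/5}+(\ln t/t)^{1/4}\big)$. We also determine how large the average majority must be for a surviving policy to follow the majority on a given number of issues. This shows that Wagner's Rule of Three-Fourths is a sharp threshold. Two of our guarantees use the voter-wise symmetry argument of Constantinescu and Wattenhofer.

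## 1 Introduction

The mayor of a small town made two promises on taking office. Her yearly plan would follow the residents' yes-or-no answers as closely as possible, and it would take effect only after passing a town meeting. She kept score by awarding herself a point for each resident and each question on which the plan did what that resident wanted. For years, siding with the majority on every question kept both promises.

Then came the year shown in Figure 1, when the highest-scoring plan was voted down. She changed one answer, gave up a tenth of her score, and carried the meeting. How much could a worse year have cost her?

| | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $v_1$ | + | + | − | − | − |
| $v_2$ | − | + | + | − | − |
| $v_3$ | − | − | + | + | − |
| $v_4$ | − | − | − | + | + |
| $v_5$ | + | − | − | − | + |
| $v_6,\dots,v_9$ | + | + | + | + | + |

*Figure 1: Nine voters and five issues. The all-plus policy matches 30 opinions and loses four to five. Reversing the last issue leaves 27 matches and wins seven to two.*

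The same question faces anyone whose proposal must be ratified as a package, from a treaty negotiator to the author of a party platform. In the formal model, ballots and policies are vectors of $t$ signs, and a voter supports a policy when the two agree more often than they differ. Fritsch and Wattenhofer [8] compare the best score of a policy with majority support to the best score overall. They call the loss the *price of majority support*, and they left its worst case open.

**Our Contribution.** We determine the worst-case ratio $r_t$ asymptotically. Its limit is $2/3$, and we find the second-order term together with its constant (Theorem 9). This term decays only like $(\ln t/t)^{1/4}$, which explains why computations suggested a much higher value: at $t=1000$, the two terms add up to about $0.80$. A policy meeting the guarantee can be computed deterministically in polynomial time (Theorem 11).

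Next, we consider a second question from [8]: how large must the average majority $m$ be to guarantee a surviving policy that follows the majority on $(t+s)/2$ issues? The answer changes form at $s\approx\sqrt t$ (Theorem 10). Below this point it is $1/2+\Theta(s^2/t)$. Above it, for $s\le t/2$, it approaches $3/4$ at a rate that we determine. Wagner [14] showed that no compromise is needed once $m\ge3/4$. For any fixed $m<3/4$, we find that every surviving policy may match only a $1/2+o(1)$ fraction of all opinions.

Finally, we determine the order of the ratio's excess over $2/3$ as a function of both $n$ and $t$ (Theorem 14).

Theorems 6 and 7 extend an idea of Constantinescu and Wattenhofer [7]. For each voter, they use a symmetry of the policy space that exchanges the voter's ballot with issue-wise majority. Under a suitable weighting of the policies, this turns a count of votes into a linear function of the ballots. We exchange a ballot with another voter's ballot, and we change the weighting. Our worst-case profiles randomize the voter rather than the policy.

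**Appendix.** The proof of one lemma, needed only for the dependence on $n$, follows the references.

### 1.1 Related Work

The paradox is due to Anscombe [4], and much of the literature gives conditions that rule it out. Besides Wagner's rule [14], these include the single-switch and near-unanimity conditions of Laffond and Lainé [10, 11]. Maximizing the number of matches is the minisum objective of approval voting; see Brams et al. [6]. Alon et al. [1] study the complexity of finding an accepted proposal under a different notion of acceptance.

Constantinescu and Wattenhofer [7] use their symmetry to find, in polynomial time, a surviving policy that follows the majority on more than half of the issues. Baharav et al. [5] extend the existence statement and Wagner's rule to weighted issues. These guarantees concern distance to issue-wise majority rather than the number of matched opinions.

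The closest work is that of Fritsch and Wattenhofer [8]. They prove $r_3=5/6$, the lower bound $r_t\ge 2/3-4/(3t)$, and an upper bound tending to $2\sqrt6-4\approx0.90$. With a linear program over permutation-invariant profiles, they numerically obtain an upper bound of about $0.79$ for $t$ above $1000$, and a lower bound within $0.11$ of it. They also observe numerically that the average majority needed in the second question grows faster than their linear bound. We borrow from them the use of invariant profiles with one loyal and one hostile camp. In their analytic construction, no hostile voter supports a good policy. We let a small fraction do so, and this closes the gap.

## 2 Preliminaries

A *profile* consists of $n$ ballots $v_1,\dots,v_n\in\{\pm1\}^t$, with mean $\bar v$. A *policy* is a vector $p\in\{\pm1\}^t$. We write $\mathbf 1$ for the all-ones vector, $x\circ y$ for the entrywise product, and $b_x=\langle x,\mathbf 1\rangle$. For a ballot or policy $x$, we call $b_x$ its *level*. Levels are the integers in $[-t,t]$ with the parity of $t$.

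Voter $i$ supports $p$, opposes it, or abstains according to whether $\langle v_i,p\rangle$ is positive, negative, or zero. The *balance* of $p$ is
$$\beta(p)=\frac1n\sum_{i=1}^n\operatorname{sgn}\langle v_i,p\rangle ,$$
so $\beta(-p)=-\beta(p)$. A policy *wins* if $\beta(p)>0$, *survives* if $\beta(p)\ge0$, and is *blocked* if more than $n/2$ voters oppose it. In [8], every policy that is not blocked counts as having majority support. Our guarantees produce surviving policies and our counterexamples block policies, so all results hold under either convention.

Policy $p$ matches $n(t+\langle\bar v,p\rangle)/2$ opinions. Relative to the best policy, its score is
$$r(p)=\frac{t+\langle\bar v,p\rangle}{t+\|\bar v\|_1}.\tag{1}$$
Negating an issue in all ballots and policies changes neither $r$ nor $\beta$. We therefore assume $\bar v\ge0$, so that issue-wise majority is $\mathbf 1$. The *margin* of the profile is $\delta=b_{\bar v}/t$, and its average majority is $m=(1+\delta)/2$.

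Let $r_{n,t}$ be the minimum, over profiles, of the largest score of a surviving policy. Put $r_t=\inf_n r_{n,t}$. For a level $s\ge3$, let $\delta_t(s)$ be the supremum of the margins of profiles in which no policy of level at least $s$ survives. This is nondecreasing in $s$. In the notation of [8], $ma_t(w)=(1+\delta_t(2w-t))/2$.

The following two facts are known.

**Lemma 1.** *(a) [14] If $\delta\ge1/2$, then $\mathbf 1$ wins. (b) [8] For every level $s\ge3$, we have $\delta_t(s)\ge1/(2t)$.*

*Proof.* (a) Let $f_+$ and $f_-$ be the fractions of voters with positive and negative level. If $f_+\le f_-$, then $\delta\le f_+-f_-/t<1/2$.

(b) Take the $t$ ballots with a single $+1$, together with $t-1$ copies of $\mathbf 1$. The margin is $1/(2t-1)$. The first $t$ voters oppose every policy of level at least $3$. ∎

We often describe a profile by a distribution on ballots that is invariant under permuting the issues. Such a distribution has mean $\delta\mathbf 1$. Approximating it by an invariant rational distribution gives an actual profile, and preserves any finite set of strict inequalities.

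Let $N_q\in\{\pm1\}^t$ have independent entries of mean $q$, and let $\Phi$ be the standard normal distribution function. We use two standard estimates for $S=\sum_{j=1}^t h_jx_j$, where the $x_j$ are independent signs with arbitrary means.

- **Hoeffding [9].** If all $|h_j|\le1$, then $\mathbb P(S\le\mathbb ES-\lambda)\le e^{-\lambda^2/(2t)}$ for $\lambda\ge0$.
- **Berry–Esseen [13].** If all $|h_j|=1$ and $S$ has variance $\sigma^2>0$, then the probability of any half-line is within $2/\sigma$ of its normal approximation.

Throughout, $\Lambda=(\ln t/(2t))^{1/4}$.

## 3 Representative Policies Can All Be Blocked

In this section we construct profiles that have a large margin and yet block every policy of high level. In the first construction, slightly more than half of the voters are hostile, but only barely so.

**Lemma 2.** *Let $s$ be a positive level, let $0<z<1$, and put $\eta=e^{-z^2s^2/(2t)}$. If $(1-z)/2\ge2\eta$, there is a profile that blocks every policy of level at least $s$ and has $\bar v=\delta\mathbf 1$, where*
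$$\frac{1-z}2-2\eta<\delta<\frac{1-z}2 .$$

*Proof.* A ballot is $\mathbf 1$ with probability $1/2-\eta$, and is drawn as $-N_z$ otherwise. The margin is $(1-z)/2-\eta(1+z)$.

If $b_p\ge s$, then $\langle N_z,p\rangle$ has mean at least $zs$. By Hoeffding's inequality, it is nonpositive with probability at most $\eta$. Since $0<\eta\le1/4$, the fraction opposing $p$ is at least $(1/2+\eta)(1-\eta)>1/2$. ∎

Fix $1/2<m<3/4$, and take $z=3-4m$ and $s=t^{3/4}+O(1)$. The average majority then tends to $m$, while every policy that is not blocked matches at most a $1/2+o(1)$ fraction of the opinions. This is the sharp threshold announced in the introduction.

To get closer to $3/4$, write $a=s/\sqrt t$ and take $z=\sqrt{2\ln a}/a$, so that $\eta=1/a$. For $a\ge7$, Lemma 2 gives a profile with
$$\delta>\frac12-\frac{\sqrt{2\ln a}+4}{2a}.\tag{2}$$

**Theorem 3.** $r_t\le 2/3+(\sqrt{8/27}+o(1))\Lambda$.

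*Proof.* Choose a level $s=qt$ with $q=\sqrt{2/3}\,\Lambda+O(1/t)$. Then $a=t^{1/4+o(1)}$, and (2) gives $\delta>1/2-\xi$ with
$$\xi=(1+o(1))\frac{\Lambda^2}{2q}=(\sqrt{3/8}+o(1))\Lambda .$$
A policy that is not blocked has level below $s$. Its score is therefore
$$\frac{1+\delta b_p/t}{1+\delta}\le\frac{1+q/2}{3/2-\xi}=\frac23+\frac q3+\frac{4\xi}9+O(\Lambda^2).$$
Both $q/3$ and $4\xi/9$ equal $(\sqrt{2/27}+o(1))\Lambda$. ∎

For levels below $\sqrt t$, we add a third, tiny camp. Its occasional opposition cancels the occasional support of the hostile voters.

**Lemma 4.** *There is an absolute constant $c>0$ such that $\delta_t(s)\ge cs^2/t$ for all levels $3\le s\le\sqrt t$.*

*Proof.* First suppose $1000\le s\le\sqrt t/20$. Put
$$\epsilon=10^{-6},\qquad\tau_1=\epsilon s^2/t,\qquad\tau_2=400s^2/t\le1 .$$
Start at $\mathbf 1$ and resample each coordinate uniformly at rate one. Let $X_\tau$ be the ballot at time $\tau$, so that $X_\tau$ is distributed as $N_{e^{-\tau}}$.

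We move the noise from the voter to the policy. The number $B_\tau=\langle X_\tau,p\rangle$ is the level of $p\circ X_\tau$, which is the same walk started at $p$. Hence $B_\tau$ is a Markov chain on levels with steps $\pm2$. Write $\mathbb P_k$ for its law when started at level $k$.

Under $\mathbb P_s$, the variable $B_\tau$ is a sum of independent signs. Its mean is $se^{-\tau}$, and for $\tau\le1$ its variance $\sigma^2=t(1-e^{-2\tau})$ lies between $t\tau/2$ and $2t\tau$.

For $\tau\le\tau_1$, the mean is at least $s/2$. The fourth central moment is at most $3\sigma^4+4\sigma^2\le20\epsilon^2s^4$, because $\epsilon s^2\ge1$. Markov's inequality gives
$$\mathbb P_s(B_\tau\le0)\le320\epsilon^2 .$$
For $\tau_2/2\le\tau\le\tau_2$, we have $\sigma\ge10s$. The Berry–Esseen bound gives
$$\mathbb P_s(B_\tau<0)\ge\Phi(-1/10)-\frac1{5s}>\frac13 .$$

Now start at any level $k\ge s$, and let $\pi_k>0$ be the probability of visiting $s$ by time $\tau_1$. The chain cannot skip $s$, so the strong Markov property gives
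$$\mathbb P_k(B_{\tau_1}\le0)\le320\epsilon^2\pi_k,\qquad\mathbb P_k(B_{\tau_2}<0)\ge\pi_k/3 .$$

Let $\eta=1000\epsilon^2$. Draw a ballot as $-X_{\tau_1}$ with probability $1/2$, as $X_{\tau_2}$ with probability $\eta/2$, and let it be $\mathbf 1$ otherwise. A policy of level $k\ge s$ is opposed by a fraction of at least
$$\frac12+\frac{\pi_k}2\Big(\frac\eta3-320\epsilon^2\Big)>\frac12 .$$
The margin is
$$\frac{(1-e^{-\tau_1})-\eta(1-e^{-\tau_2})}2\ge\frac{\tau_1/2-\eta\tau_2}2=\frac{\epsilon s^2}{20t}.$$

For general $s$, let $s'$ be the largest level not exceeding $\min\{s,\sqrt t/20\}$. Then $s'\ge s/20-2$. If $s'\ge1000$, use $\delta_t(s)\ge\delta_t(s')$. Otherwise $s$ is bounded by a constant, and Lemma 1(b) suffices. ∎

## 4 Finding Representative Policies That Win

We now match these constructions. We first use the symmetry of [7] to obtain guarantees that hold for every margin. We then tilt the distribution of policies to handle margins near $1/2$, and finally we derandomize.

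### 4.1 Exchanging Two Ballots

For ballots $u$ and $v$, consider the map $p\mapsto p'=u\circ v\circ p$. It is its own inverse, and it satisfies
$$\langle v,p'\rangle=\langle u,p\rangle,\qquad\langle u,p'\rangle=\langle v,p\rangle .$$
For $u=\mathbf 1$, this is one of the bijections of [7]. We run their two experiments with an arbitrary reference ballot $u$. In both, $p$ is uniformly random, and we write $\mu=\mathbb E|b_p|$.

**Thought Experiment A.** The reference ballot chooses a sign, and the voters report their agreement with $p$. The outcome is $X=\operatorname{sgn}\langle u,p\rangle\cdot\langle\bar v,p\rangle$.

The $t$ numbers $\mathbb E[u_jp_j\operatorname{sgn}\langle u,p\rangle]$ are equal by symmetry, and they sum to $\mu$. Hence $\mathbb EX=\mu\langle u,\bar v\rangle/t$.

**Thought Experiment B.** The reference ballot reports its agreement with $p$, and the voters choose the signs. The outcome is $Y=\langle u,p\rangle\,\beta(p)$.

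**Lemma 5.** $\mathbb EY=\mathbb EX=\mu\langle u,\bar v\rangle/t$.

*Proof.* Apply the map above separately for each voter, with $v=v_i$. It carries $\langle u,p\rangle\operatorname{sgn}\langle v_i,p\rangle$ to $\langle v_i,p\rangle\operatorname{sgn}\langle u,p\rangle$ and preserves the uniform distribution. Now average over $i$. ∎

Letting a voter serve as the reference brings the score into the picture.

**Theorem 6.** *If $\bar v\ne0$, some winning policy has $r(p)>1/(1+\delta)$. Consequently, every profile has a surviving policy with $r(p)>2/3$.*

*Proof.* Averaging Lemma 5 over $u=v_1,\dots,v_n$ gives
$$\mathbb E\big[\langle\bar v,p\rangle\beta(p)\big]=\frac\mu t\langle\bar v,\bar v\rangle>0 .$$
So the two factors have the same nonzero sign for some $p$. After negating $p$ if necessary, both are positive, and (1) gives the first claim.

The second claim follows if $0<\delta<1/2$. If $\delta\ge1/2$, use Lemma 1(a). If $\bar v=0$, every policy has score $1$, and one of $\pm p$ survives. ∎

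Discarding the policies of low level gives a quantitative form of the existence theorem in [7].

**Theorem 7.** *If $s$ is a positive level with $s^2<2\delta t$, some winning policy has level at least $s$. In particular, $\delta_t(s)\le s^2/(2t)$.*

*Proof.* Suppose that no such policy wins. Then $b_p\beta(p)\le0$ whenever $|b_p|\ge s$. Let $\pi=2^{-t}\binom t{\lfloor t/2\rfloor}$ be the largest probability of a level. The positive levels below $s$ sum to at most $s^2/4$, so Lemma 5 with $u=\mathbf 1$ gives
$$\delta\mu\le\mathbb E\big[|b_p|;\ |b_p|<s\big]\le\pi s^2/2 .$$
We have $\mu=t\pi$ for even $t$, and $\mu=(t+1)\pi$ for odd $t$. Thus $\delta\le s^2/(2t)$, a contradiction. ∎

### 4.2 Tilting the Policy

Theorem 7 cannot reach levels beyond order $\sqrt t$, since a uniform policy rarely has such a level. We therefore draw the policy as $N_q$. A voter $v$ then decides according to $\langle v,N_q\rangle$. This is the random variable from Lemma 2, with voter and policy exchanged, and this is why the constants will match.

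The chance of support is no longer linear in the ballot. A linear lower bound is enough, however. For $D>0$, let $\omega(D)\in(0,1/2)$ be the unique solution of $\Phi(-D\omega)=\omega$. Since $-\ln\Phi(-x)\sim x^2/2$, we have
$$\omega(D)=(1+o(1))\frac{\sqrt{2\ln D}}D\qquad(D\to\infty).\tag{3}$$

**Lemma 8.** *Let $0<q\le2/3$ and $A=q\sqrt t>1$. Put $D=A/\sqrt{1-q^2}$ and $\omega=\omega(D)$, and suppose that*
$$\delta\ge\frac12-\frac\omega2+\frac6A .$$
*Then, for every $h\in[-1,1]^t$, some winning policy satisfies $\langle h,p\rangle\ge qb_h-2\sqrt{t\ln A}$.*

*Proof.* For every $z\in[-1,1]$, we claim that
$$\Phi(Dz)\ge\frac{z+\omega}{1+\omega}-\Phi(-D).\tag{4}$$
For $z\le-\omega$, the right side is negative. For $-\omega\le z\le0$, the left side is at least $\omega$ and the right side is at most $\omega$. On $[0,1]$, the left side is concave and the inequality holds at both endpoints. This proves (4).

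Draw $p=N_q$, and let $g(p)$ be the fraction of voters supporting it. For a voter of level $zt$, the variable $\langle v,p\rangle$ has mean $qzt$ and variance $t(1-q^2)$. By the Berry–Esseen bound, this voter supports $p$ with probability at least $\Phi(Dz)-2/A$.

The average of $z$ over the voters is $\delta$. Also $\Phi(-D)\le1/A$ and $\omega<1/2$. Hence (4) gives
$$\mathbb Eg(p)\ge\frac{\delta+\omega}{1+\omega}-\frac3A=\frac12+\frac{\delta-1/2+\omega/2}{1+\omega}-\frac3A\ge\frac12+\frac1A .$$
Let $I(p)$ be the indicator that the required bound on $\langle h,p\rangle$ fails. Hoeffding's inequality gives $\mathbb EI\le A^{-2}$, so
$$\mathbb E[g(p)-I(p)]>1/2 .\tag{5}$$
Some policy therefore has $I(p)=0$ and $g(p)>1/2$. ∎

Combining the two guarantees with Theorem 3, we obtain our main result.

**Theorem 9.** $r_t=2/3+(\sqrt{8/27}+o(1))\Lambda$.

*Proof.* Only the lower bound remains. Write $\delta=1/2-\xi$. By Lemma 1(a), we may assume $\xi>0$. Note that
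$$\frac1{1+\delta}\ge\frac23+\frac{4\xi}9 .\tag{6}$$
If $\xi\ge2\Lambda$, Theorem 6 finishes the proof, since $8/9>\sqrt{8/27}$.

Otherwise, fix a small $\epsilon>0$ and put
$$\xi'=\max\{\xi,\Lambda/4\},\qquad q=(1-\epsilon)\frac{\Lambda^2}{2\xi'} .$$
Then $q=\Theta(\Lambda)$ and $A=t^{1/4+o(1)}$, uniformly over the profiles under consideration. By (3),
$$\frac\omega2-\frac6A=(1+o(1))\frac{\Lambda^2}{2q}=(1+o(1))\frac{\xi'}{1-\epsilon}.$$
This exceeds $\xi$ for large $t$. Lemma 8 with $h=\bar v$ then gives a winning policy with $\langle\bar v,p\rangle/t\ge(1-o(1))q/2$. By (1) and (6),
$$r(p)\ge\frac23+\frac{4\xi}9+(1-o(1))\frac q3 .$$
If $\xi'=\Lambda/4$, then $q/3=(1-\epsilon)2\Lambda/3$, and $2/3>\sqrt{8/27}$. If $\xi'=\xi$, we use the AM–GM inequality
$$\frac{4\xi}9+\frac{\Lambda^2}{6\xi}\ge\sqrt{8/27}\,\Lambda .$$
In both cases, $r(p)\ge2/3+(1-\epsilon-o(1))\sqrt{8/27}\,\Lambda$. Since $\epsilon$ was arbitrary, the theorem follows. ∎

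The same lemmas answer the question about the average majority.

**Theorem 10.** *Let $t$ be sufficiently large, let $s$ be a level, and put $a=s/\sqrt t$.*

1. *If $3\le s\le\sqrt t$, then $\delta_t(s)=\Theta(a^2)$.*
2. *If $\sqrt t\le s\le t/2$, then $1/2-\delta_t(s)=\Theta\big(\sqrt{\ln(2a)}/a\big)$.*
3. *If $a\to\infty$ and $s/t\to0$, then $1/2-\delta_t(s)=(1+o(1))\sqrt{2\ln a}/(2a)$.*

*Proof.* Part 1 combines Lemma 4 and Theorem 7.

For large $a$ and $s\le t/2$, apply Lemma 8 with $h=\mathbf 1$ and $A=a+3\sqrt{\ln a}$. Then $q=A/\sqrt t\le2/3$ and $qt-2\sqrt{t\ln A}\ge s$. By (3), as $a\to\infty$,
$$\frac12-\delta_t(s)\ge(1-o(1))\sqrt{1-q^2}\,\frac{\sqrt{2\ln a}}{2a}.$$
Together with (2), this proves part 3. It also proves part 2 for $a$ at least some constant $a_0$.

For $1\le a<a_0$, let $s_0$ be the smallest level that is at least $a_0\sqrt t$. Since $0\le\delta_t(s)\le\delta_t(s_0)$, the quantity $1/2-\delta_t(s)$ lies between two positive constants. ∎

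### 4.3 Polynomial Computation

As in [7], the averaging arguments can be derandomized by the method of conditional expectations [3].

**Theorem 11.** *A deterministic polynomial-time algorithm finds a surviving policy whose score exceeds $2/3$ and is at least $2/3+(\sqrt{8/27}-o(1))\Lambda$.*

*Proof.* We use two kinds of objective. The first is $\langle\bar v,p\rangle\beta(p)$, with $p$ uniform. The second is
$$g(p)-\mathbb 1\big[\langle n\bar v,p\rangle<\theta\big],\qquad p=N_q .$$
We consider the latter for every integer $\theta\in[-nt,nt]$ and every multiple $q$ of $1/t$ in $(0,2/3]$.

Each objective is a sum of at most $n+1$ terms. Each term depends on at most two linear forms in $p$, and these take integer values in $[-nt,nt]$. When a prefix of $p$ is fixed, dynamic programming over the remaining issues gives the exact joint distribution of the forms. All probabilities have denominators dividing $(2t)^t$. Conditional expectations can thus be computed in polynomial time.

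For each objective, we fix the issues one at a time without decreasing the conditional expectation. This yields a policy whose value is at least the original expectation. Among these policies, the policy $\mathbf 1$, and the opposites of all of them, we return a surviving one of highest score.

The first objective realizes Theorem 6, and the second realizes (5). Rounding $q$ to a multiple of $1/t$ in the proof of Theorem 9 changes it only by a factor $1+o(1)$. ∎

## 5 The Case of $n$ Voters

The profiles of Section 3 are very large. Sampling from them shows that far fewer voters suffice.

**Lemma 12.** *For $n,t\ge2$, we have $r_{n,t}\le2/3+8\big(n^{-1/5}+(\ln t/t)^{1/4}\big)$.*

*Proof.* Let $z=2\big(n^{-1/5}+(\ln t/t)^{1/4}\big)$. We may assume $z\le1/10$, since otherwise the bound exceeds $1$. Draw $\lceil(1/2+z)n\rceil$ ballots independently as $-N_z$, and let the rest be $\mathbf 1$. We use (1) directly, so we do not need $\bar v\ge0$.

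A random voter fails to oppose a given policy with $b_p\ge zt$ with probability at most $e^{-z^4t/2}$. The policy is blocked unless at least $k=\lceil zn\rceil$ random voters fail to oppose it. We have $\ln(e/z)\le z^4t/4$ and $z^5n\ge32$. So the probability that some such policy is not blocked is at most
$$2^t(e/z)^ke^{-kz^4t/2}\le2^te^{-z^5nt/4}<1/4 .$$

The expected mean ballot is $d\mathbf 1$ for some $d\in[1/2-3z,1/2]$. Each entry of $\bar v$ has variance at most $1/n$. By Markov's inequality, $\|\bar v-d\mathbf 1\|_1\le2t/\sqrt n\le zt$ with probability at least $1/2$.

Some sample has both properties. In it, every policy that is not blocked satisfies
$$r(p)\le\frac{1+3z/2}{3/2-4z}\le\frac23+4z .$$
This is the claimed bound. ∎

Conversely, a policy can be tailored to a few individual opponents. The difficulty is to do so without losing existing supporters, and the next lemma handles this. Its proof is in Appendix A. From now on, write $x\cdot y=\langle x,y\rangle/t$.

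**Lemma 13.** *There is $c_0>0$ such that the following holds for all sufficiently large $n$ and all $t$, with $\xi=c_0n^{-1/5}$. Let $H$ be a list of at least $n/4$ ballots. Let $F$ be a finite list of nonnegative vectors such that*
$$\sum_{f\in F}f\cdot f\le4,\qquad\sum_{f\in F}f_j^2\le3/\xi\quad\text{for every issue }j .$$
*Then there is $y\in[-1/2,1/2]^t$ such that $\sum_{f\in F}(f\cdot y)^2\le\xi^2/64$, and $v\cdot y\ge5\xi^2$ for at least $5\xi n$ members $v$ of $H$.*

**Theorem 14.** *For all sufficiently large $n$ and $t$,*
$$r_{n,t}=\frac23+\Theta\Big(n^{-1/5}+(\ln t/t)^{1/4}\Big).$$

*Proof.* Let $\xi=c_0n^{-1/5}$. By Lemma 12 and Theorem 9, it suffices to find a surviving policy of score $2/3+\Omega(\xi)$. Three cases are immediate.

- If $t<4\xi^{-4}\ln(1/\xi)$, then $(\ln t/t)^{1/4}\ge\xi$, and Theorem 9 applies.
- If $\delta<1/2-\xi$, then Theorem 6 and (6) apply.
- If $\mathbf 1$ wins, its score is $1$.

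Assume that none of these holds. Then $1/2-\xi\le\delta<1/2$.

Put $z_i=b_{v_i}/t$ and $P=\{i:z_i>0\}$. Since $\mathbf 1$ does not win, $|P|\le n/2$. Moreover,
$$\Big(\frac n2-|P|\Big)+\sum_{i\in P}(1-z_i)+\sum_{i\notin P}|z_i|=\Big(\frac12-\delta\Big)n\le\xi n .\tag{7}$$
All three terms on the left are nonnegative.

Let $H$ consist of the voters outside $P$ with $z_i\ge-4\xi$. By (7), $|H|\ge n/4$. Let $F$ consist of $\mathbf 1$, $\bar v$, and the vectors $(\mathbf 1-v_i)/\sqrt{\xi n}$ for $i\in P$. The entries of $\mathbf 1-v_i$ are $0$ or $2$, and $(\mathbf 1-v_i)\cdot(\mathbf 1-v_i)=2(1-z_i)$. So (7) and $|P|\le n/2$ give the hypotheses of Lemma 13.

Take the resulting $y$, and put $x=\xi\mathbf 1+y\in[-1,1]^t$. Both $|\mathbf 1\cdot y|$ and $|\bar v\cdot y|$ are at most $\xi/8$. In particular, $\bar v\cdot x\ge\xi/4$.

At most $\xi n$ voters in $P$ have $|(\mathbf 1-v_i)\cdot y|>\xi/8$. By (7), at most $2\xi n$ voters in $P$ have $z_i<1/2$. The remaining voters in $P$ number at least $n/2-4\xi n$, and they satisfy $v_i\cdot x\ge\xi/4$. At least $5\xi n$ voters in $H$ satisfy $v_i\cdot x\ge5\xi^2-4\xi^2$. Altogether, at least $n/2+\xi n$ voters have $v_i\cdot x\ge\xi^2$.

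Draw $p$ with independent entries and mean $x$. By Hoeffding's inequality, each of these voters fails to support $p$ with probability at most $e^{-\xi^4t/2}\le\xi^2$. By Markov's inequality, fewer than $\xi n$ of them fail with probability at least $1-\xi$. Also $\bar v\cdot p\ge\xi/8$, except with probability at most $e^{-\xi^2t/128}$, which tends to zero as $n$ grows.

Some policy satisfies both conditions. It wins, and its score is at least $(1+\xi/8)/(3/2)=2/3+\xi/12$. ∎

## 6 Conclusions and Future Work

Requiring a policy to survive a vote always costs less than a third of the matched opinions, and the cost can be arbitrarily close to a third. In the worst profiles, the average majority is just below $3/4$, the very point at which the cost drops to zero.

Several finer questions remain. We have not found the leading constant of the $n^{-1/5}$ term, or of $\delta_t(s)$ when $s=O(\sqrt t)$. We have also not determined the order of $1/2-\delta_t(s)$ for levels close to $t$. On the computational side, Theorem 11 is in particular a $2/3$-approximation to the best surviving policy. Our profiles show that a better constant cannot come from a comparison with issue-wise majority, but they do not rule one out. It would also be interesting to determine the price in the weighted model of [5].

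## A A Few Opponents Can Always Be Won Over

Here we prove Lemma 13. If many ballots in $H$ correlate with directions derived from $F$, a very small move along those directions wins them over. Otherwise, we can afford a large move built from the ballots themselves. To keep that move bounded, we pass a random linear combination through a bounded odd function, a device familiar from work on Grothendieck's inequality [2, 12].

*Proof of Lemma 13.* Write $Q(y)=\sum_{f\in F}(f\cdot y)^2$. By Cauchy–Schwarz, $Q(y)\le4\,y\cdot y$. Put $k=\lceil120\xi n\rceil$. For large $n$,
$$\xi^{-2}\le k\le121\xi n\le|H|/2 .$$

We will construct a random $y\in[-1/2,1/2]^t$ and distinct members $u_1,\dots,u_k$ of $H$, possibly random, such that
$$\mathbb EQ(y)\le\frac{\xi^2}{2000},\qquad\mathbb P(u_i\cdot y\ge5\xi^2)\ge\frac1{12}\quad\text{for every }i .\tag{8}$$
This suffices. With probability at least $1/23$, the inequality $u_i\cdot y\ge5\xi^2$ holds for at least $k/24\ge5\xi n$ indices. Meanwhile, $Q(y)>\xi^2/64$ has probability at most $64/2000<1/23$.

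For $v\in H$, define
$$\lambda(v)=Q(v)+\frac1{|H|}\sum_{v'\in H}Q(v\circ v').$$
Let $G$ be the list $F$ together with all vectors $f\circ v'/\sqrt{|H|}$, for $f\in F$ and $v'\in H$. Then
$$\lambda(v)=\sum_{h\in G}(h\cdot v)^2,\qquad\sum_{h\in G}h\cdot h\le8,\qquad\sum_{h\in G}h_j^2\le6/\xi .$$
Set $K=3600^2$, and call $v$ *heavy* if $\lambda(v)\ge K\xi^2$. Below, all symbols $\varepsilon$ denote independent uniform signs.

**Case 1: at least half of $H$ is heavy.** Choose any $k$ heavy members. Put
$$y^0=\frac\xi{300}\sum_{h\in G}\varepsilon_hh ,$$
and obtain $y$ by clipping the entries of $y^0$ to $[-1/2,1/2]$. Then
$$\mathbb EQ(y)\le4\,\mathbb E[y^0\cdot y^0]\le32\xi^2/300^2\le\xi^2/2000 .$$

For heavy $v$, the variable $v\cdot y^0$ is a weighted sum of uniform signs with standard deviation $\sigma\ge12\xi^2$. Its fourth moment is at most $3\sigma^4$. By the Paley–Zygmund inequality and symmetry, it is at least $\sigma/2\ge6\xi^2$ with probability at least $3/32$.

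Each $y^0_j$ is a weighted sum of uniform signs with variance at most $\xi$. Hence
$$\mathbb E|y_j-y_j^0|\le32\,\mathbb E(y_j^0)^6\le480\xi^3 .$$
Clipping therefore changes $v\cdot y^0$ by more than $\xi^2$ with probability at most $480\xi$. Since $3/32>1/12$, this proves (8) for large $n$.

**Case 2: more than half of $H$ is not heavy.** Draw $u_1,\dots,u_k$ uniformly without replacement from the members that are not heavy. Put
$$w=\frac1{\sqrt k}\sum_{i=1}^k\varepsilon_iu_i,\qquad y=\theta\sin w,\qquad\theta=\big(2000(3K+4)\big)^{-1/2},$$
where the sine is applied entrywise.

Condition on the $u_i$. Let $\Sigma_{jj'}=\frac1k\sum_iu_{ij}u_{ij'}$, and define $\kappa>0$ by $e^{-2\kappa}=\cos(2/\sqrt k)^k$. By independence of the signs, $\mathbb E\cos(w_j\pm w_{j'})=e^{-\kappa(1\pm\Sigma_{jj'})}$. Therefore
$$\mathbb E[\sin w_j\sin w_{j'}]=e^{-\kappa}\sinh(\kappa\Sigma_{jj'})\le\kappa e^{-\kappa}\Sigma_{jj'}+\Sigma_{jj'}^2 .$$
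The inequality follows from the power series of $\sinh$, since $|\Sigma_{jj'}|\le1$.

Multiply by $f_jf_{j'}/t^2$, which is nonnegative, and sum over $j$, $j'$ and $f\in F$. As $\kappa e^{-\kappa}\le1$, we obtain
$$\mathbb E[Q(y)\mid u_1,\dots,u_k]\le\theta^2\Big(\frac1k\sum_iQ(u_i)+\frac1{k^2}\sum_{i,i'}Q(u_i\circ u_{i'})\Big).$$
The terms with $i=i'$ contribute $Q(\mathbf 1)/k\le4\xi^2$ inside the parentheses. For $i\ne i'$, given $u_i$, the member $u_{i'}$ is uniform over at least $|H|/3$ members of $H$. The remaining terms thus contribute at most $3\,\mathbb E\lambda(u_1)<3K\xi^2$ in expectation. This proves the first part of (8).

For the second part, fix $i$ and let $w'=w-\varepsilon_iu_i/\sqrt k$. The addition formula for the sine gives
$$\frac{u_i\cdot y}\theta=\cos(1/\sqrt k)\,(u_i\cdot\sin w')+\varepsilon_i\sin(1/\sqrt k)\,Z,\qquad Z=\mathbf 1\cdot\cos w' .$$
We have $Z\le1$ and $\mathbb EZ=\cos(1/\sqrt k)^{k-1}\ge1/2$. So $Z\ge1/4$ with probability at least $1/3$.

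Negating all signs other than $\varepsilon_i$ preserves $Z$ and negates the first term. Hence, with probability at least $1/12$, the first term is nonnegative, $Z\ge1/4$, and $\varepsilon_i=1$. On this event,
$$u_i\cdot y\ge\frac\theta{8\sqrt k}.$$
Since $k\xi^4\le121c_0^5$, this is at least $5\xi^2$ provided that $121c_0^5\le(\theta/40)^2$. Choosing $c_0$ accordingly proves (8). ∎
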